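\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{color,framed}
\definecolor{shadecolor}{rgb}{0.88,0.88,0.88}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\tor}{\mathcal{T}^3}
\newcommand{\vv}{{\bf v}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\tv}{\tilde{\vv}}
\newcommand{\tP}{\tilde{\PP}}
\newcommand{\tQ}{\tilde{\QQ}}
\newcommand{\tU}{\tilde{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
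\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\intO}[1]{\int_{\tor} #1 \,{\rm d}x}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\pair}[2]{\langle #1; #2\rangle_{\cM}}

\begin{document}

\title{On dissipative solutions to the inviscid Qian--Sheng system:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the results of Feireisl, Rocca, Schimperna and Zarnescu on the
inviscid Qian--Sheng model of liquid crystals:

(i) every finite energy datum gives rise to a global dissipative solution;

(ii) weak--strong uniqueness holds, and regular dissipative solutions are classical;

(iii) regular data give rise to a strong solution for a short time.

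\noindent The cancellations behind these statements are the first three Taylor coefficients
of a single identity. The bulk potential is handled by a cut-off. It need not be
isotropic or $\Lambda$-convex, and it may have critical growth.
\end{abstract}

\section{Introduction}

This note is concerned with the system
\begin{align}
&\Div \vv=0, \label{i1}\\
&\partial_t\vv+\vv\cdot\nabla\vv+\nabla\Pi=-\Div(\nabla\QQ\odot\nabla\QQ), \label{i2}\\
&\partial_t\QQ+\vv\cdot\nabla\QQ=\PP, \label{i3}\\
&\partial_t\PP+\vv\cdot\nabla\PP=\Delta\QQ-\partial\cF(\QQ) \label{i4}
\end{align}
on the torus $\tor=(R/2\pi Z)^3$. Here $\vv$ is the velocity of a nematic liquid crystal and
$\Pi$ is the pressure. The order tensor $\QQ$ and its material derivative $\PP$ take values in
the space $S$ of symmetric traceless $3\times3$ matrices. The gradient $\partial\cF$ of the
potential $\cF:S\to R$ is taken in $S$, so it incorporates the Lagrange multiplier of the trace
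constraint. The system is the inviscid form, due to Gay-Balmaz and Tronci \cite{GT}, of the
model of Qian and Sheng \cite{QS}; for the viscous model see \cite{DZ}.

Inspired by Lions \cite{Li}, Feireisl, Rocca, Schimperna and Zarnescu \cite{FRSZ} introduced
\emph{dissipative solutions} of (\ref{i1}--\ref{i4}). These solve the equations up to defect
measures controlled by the loss of energy. The main result of \cite{FRSZ} is that dissipative
solutions exist globally and obey the weak--strong uniqueness principle. The proof computes
a relative energy term by term, and a separate long computation gives local strong solutions.
We know of no other proof for this system. General theories of related solution concepts
have since been built on Young measures \cite{GKS}, and on time discretization by saddle point
problems \cite{EiL,ELS}. They are not needed here.

\bigskip
We prove all the theorems of \cite{FRSZ}, for the same notion of solution, by means of two
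observations.

First, apart from the potential, the system reads $\partial_tU=\cN(U)$, where $\cN$ is a
polynomial of degree two satisfying $\ip{\cN(U)}{U}=0$ in the energy space. In the identity
\[
\ip{\cN(\Phi+\varepsilon W)}{\Phi+\varepsilon W}=0,
\]
the coefficient of $\varepsilon^0$ gives the energy bound, that of $\varepsilon^1$ the relative
energy identity, and that of $\varepsilon^2$ the higher order estimates. Thus the cancellation
between the elastic stress and the transport of $\QQ$ is checked only once.

Second, a cut-off splits the potential into a part with Lipschitz gradient and a non-negative
part that vanishes near the range of a given strong solution. The former is a harmless force,
and the latter is simply left in the energy. No Taylor expansion or convexity of the potential
is required.

These devices have precedents. Vorotnikov \cite[Section 3]{Vo} polarizes the conservation
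identity for abstract Euler equations. Our splitting resembles the treatment of a non-monotone
pressure by Feireisl \cite{Fe}, and large values of $\QQ$ are estimated as in the work of
Majdoub and Masmoudi \cite{MM} on wave equations, which builds on Struwe \cite{Stw}. Our
approximate problem combines truncation of the nonlinearity, going back to Strauss \cite{Sts},
with the projected force used in Galerkin schemes for viscous liquid crystals, see e.g.\
Emmrich and Lasarzik \cite{EmL}.

\bigskip
The note is arranged in the following way.
\begin{itemize}
\item Section \ref{A} contains the algebraic identities and the approximate problem.
\item Section \ref{D} proves global existence, Theorem \ref{TD} (cf.\ \cite[Theorem 3.1]{FRSZ}).
\item Section \ref{W} proves weak--strong uniqueness, Theorem \ref{TW}, and shows that regular
dissipative solutions are strong, Proposition \ref{PW}
(cf.\ \cite[Theorem 4.1, Corollary 4.3]{FRSZ}).
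\item Section \ref{L}, on which nothing else depends, proves local existence of strong
solutions, Theorem \ref{TL} (cf.\ \cite[Theorem 2.2]{FRSZ}).
\end{itemize}

{\bf Notations and conventions:} We write $(a,b)$ for the integral over $\tor$ of the Euclidean
product of two vector or tensor fields. Further,
$(\nabla\QQ\odot\nabla\QQ)_{ij}=\partial_i\QQ:\partial_j\QQ$,
$(\PP:\nabla\QQ)_i=\PP:\partial_i\QQ$, and
$(\vv\otimes\PP,\nabla\psi)=(\PP,\vv\cdot\nabla\psi)$. The subscript $\sigma$ indicates
solenoidal fields, $\cL$ is the Leray projection, and $\cM$ is the space of tensor-valued Radon
measures on $\tor$. We set
\[
X^s=H^s_\sigma(\tor;R^3)\times H^s(\tor;S)\times H^{s+1}(\tor;S),\qquad X=X^0 .
\]
Elements of $X$ are written $U=[\vv,\PP,\QQ]$, $\Phi=[\varphi,\psi,\eta]$, and
\[
\ip{U}{\Phi}=(\vv,\varphi)+(\PP,\psi)+(\nabla\QQ,\nabla\eta)+(\QQ,\eta),\qquad
\|U\|^2=\ip{U}{U}.
\]
For integer $s$ we put $\|U\|_s^2=\sum_{|\alpha|\le s}\|\partial^\alpha U\|^2$.
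The embeddings $H^1\subset L^6$ and $H^2\subset C(\tor)$ are used without comment.

\section{Structure of the system and approximate solutions}\label{A}

Throughout, $\cF\in C^2(S)$ satisfies:
\begin{itemize}
\item[{\bf (H1)}] $\cG(\QQ):=\cF(\QQ)+\Lambda|\QQ|^2\ge0$ for some $\Lambda\ge0$;
\item[{\bf (H2)}] $|\partial\cF(\QQ)|\le c(1+|\QQ|^5)$.
\end{itemize}
In \cite{FRSZ} it is assumed in addition that $\cF$ is isotropic, that $\cG$ is strictly convex,
and that (H2) holds with an exponent $q<5$.

\subsection{Three identities}

Put $\kappa=2\Lambda+1$ and $f(\QQ)=\partial\cF(\QQ)-\QQ=\partial\cG(\QQ)-\kappa\QQ$. Since
$\Div(\nabla\QQ\odot\nabla\QQ)=\Delta\QQ:\nabla\QQ+\frac12\nabla|\nabla\QQ|^2$, system
(\ref{i1}--\ref{i4}) becomes
\begin{equation}\label{eq}
\partial_tU=\cN(U)-[0,f(\QQ),0],
\end{equation}
where $\cN:X^3\to X$ is given by
\[
\cN(U)=\big[-\cL(\vv\cdot\nabla\vv+\Delta\QQ:\nabla\QQ),\ \
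-\vv\cdot\nabla\PP+\Delta\QQ-\QQ,\ \ \PP-\vv\cdot\nabla\QQ\big].
\]
For $U,\Phi\in X^3$, integration by parts gives
\begin{equation}\label{N}
\ip{\cN(U)}{\Phi}=B(U;\Phi)+(\PP,\eta-\Delta\eta)-(\QQ,\psi-\Delta\psi),
\end{equation}
where the part quadratic in $U$ is
\[
B(U;\Phi)=(\MM(U),\nabla[\varphi,\psi])-(\vv\cdot\nabla\QQ,\eta-\Delta\eta),\qquad
\MM(U)=[\vv\otimes\vv+\nabla\QQ\odot\nabla\QQ,\ \vv\otimes\PP].
\]
By H\"older's inequality,
\begin{equation}\label{B}
\|\MM(U)\|_{L^1}\le c\|U\|^2,\qquad |B(U;\Phi)|\le c\|U\|^2\|\Phi\|_3 .
\end{equation}
Hence \eqref{N} extends $\ip{\cN(U)}{\Phi}$ continuously to $U\in X$, $\Phi\in X^3$. We keep the
same symbol for the extension.

\begin{Lemma}
Let $\Phi,W\in X^3$, $U\in X$, and let $\cN'$ denote the derivative of $\cN$. Then
\begin{align}
\ip{\cN(\Phi)}{\Phi}&=0, \label{N0}\\
\ip{\cN(U)}{\Phi}+\ip{\cN(\Phi)}{U}&=B(U-\Phi;\Phi), \label{N1}\\
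\ip{\cN'(\Phi)W}{W}&=-B(W;\Phi). \label{N2}
\end{align}
\end{Lemma}

\begin{proof}
As $\varphi$ is solenoidal, $(\varphi\cdot\nabla h,h)=0$ for $h=\varphi,\psi,\eta$. What remains of
$\ip{\cN(\Phi)}{\Phi}$ is
\[
-(\Delta\eta,\varphi\cdot\nabla\eta)+(\Delta\eta-\eta,\psi)+(\psi,\eta-\Delta\eta)
+(\varphi\cdot\nabla\eta,\Delta\eta)=0 .
\]
Now write $\cN(\Phi+\varepsilon W)=\cN(\Phi)+\varepsilon\cN'(\Phi)W+\varepsilon^2\cN_2(W)$, where
$\ip{\cN_2(W)}{\Phi}=B(W;\Phi)$, and apply \eqref{N0} to $\Phi+\varepsilon W$. The coefficient of
$\varepsilon^2$ gives \eqref{N2}. The coefficient of $\varepsilon$ gives
$\ip{\cN'(\Phi)W}{\Phi}=-\ip{\cN(\Phi)}{W}$, and so, by \eqref{N0},
\[
\ip{\cN(\Phi+W)}{\Phi}=-\ip{\cN(\Phi)}{\Phi+W}+B(W;\Phi).
\]
This is \eqref{N1} for $U=\Phi+W\in X^3$. The general case follows by density.
\end{proof}

\subsection{Approximate solutions and energy estimates}

Fix $\chi\in C_c^\infty(S)$ with $0\le\chi\le1$ and $\chi=1$ on the unit ball. Let
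$\chi_n=\chi(\cdot/n)$ and $\cG_n=\chi_n\cG$. We have $|\partial\chi_n(\QQ)|\le c/(1+|\QQ|)$, and
therefore
\begin{equation}\label{Gn}
0\le\cG_n(\QQ)\le\cG(\QQ)\le c(1+|\QQ|^6),\qquad |\partial\cG_n(\QQ)|\le c(1+|\QQ|^5),
\end{equation}
uniformly in $n$. Let $\pi_n$ be the projection on the Fourier modes
$|k|\le n(1+\sup|\partial^2\cG_n|)$. It is orthogonal in $L^2$ and in $X$, and commutes with
derivatives and with $\cL$. By Parseval's identity and the chain rule,
\begin{equation}\label{pi}
\|(I-\pi_n)\partial\cG_n(\QQ)\|_{L^2}\le\frac1n\|\nabla\QQ\|_{L^2}.
\end{equation}

Given $U_0\in X$, let $U_n=[\vv_n,\PP_n,\QQ_n]$ solve the locally Lipschitz ordinary differential
equation
\begin{equation}\label{Gal}
\partial_tU_n=\pi_n\Big(\cN(U_n)+\big[\cL(g_n:\nabla\QQ_n),\ \kappa\QQ_n-g_n,\ 0\big]\Big),
\qquad g_n=\pi_n\partial\cG_n(\QQ_n),
\end{equation}
in $\pi_nX$, with $U_n(0)=\pi_nU_0$. By \eqref{N0} and by the third component of \eqref{Gal},
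respectively,
\[
\ddt\frac12\|U_n\|^2=\kappa(\QQ_n,\PP_n)-(g_n,\PP_n-\vv_n\cdot\nabla\QQ_n),\qquad
\ddt\intO{\cG_n(\QQ_n)}=(g_n,\PP_n-\vv_n\cdot\nabla\QQ_n).
\]
The sum of these relations is
\begin{equation}\label{En}
\ddt\Big(\frac12\|U_n\|^2+\intO{\cG_n(\QQ_n)}\Big)=\kappa(\QQ_n,\PP_n).
\end{equation}
Since $\pi_n\QQ_0\to\QQ_0$ in $H^1\subset L^6$, \eqref{Gn} and Vitali's theorem show that the
initial energies converge to $\frac12\|U_0\|^2+\intO{\cG(\QQ_0)}$. By Gronwall's lemma, $U_n$
exists for all $t\ge0$ and
\begin{equation}\label{bd}
\sup_n\sup_{t\in[0,T]}\|U_n(t)\|<\infty\quad\mbox{for every } T>0 .
\end{equation}

The force $g_n:\nabla\QQ_n$, absent from \eqref{eq}, is what makes \eqref{En} exact. It disappears
in the limit. Indeed, for smooth solenoidal $\varphi$ we have
$(\partial\cG_n(\QQ_n),\varphi\cdot\nabla\QQ_n)=(\varphi,\nabla\cG_n(\QQ_n))=0$, so \eqref{pi} yields
\begin{equation}\label{force}
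|(g_n:\nabla\QQ_n,\varphi)|\le\frac1n\|\varphi\|_{L^\infty}\|U_n\|^2 .
\end{equation}

\section{Dissipative solutions}\label{D}

The following definition is that of \cite{FRSZ}.

\begin{Definition}
A function $U=[\vv,\PP,\QQ]\in C_{\rm weak}([0,T];X)$ is a \emph{dissipative solution} if there
are a non-negative $\cD\in L^\infty(0,T)$, a weakly-$*$ measurable
$\RR=[\RR^1,\RR^2]:(0,T)\to\cM$ and a constant $c$ such that
\begin{align}
\big[(\vv,\varphi)\big]_0^\tau&=\int_0^\tau\Big((\vv,\partial_t\varphi)
+(\vv\otimes\vv+\nabla\QQ\odot\nabla\QQ,\nabla\varphi)+\pair{\RR^1}{\nabla\varphi}\Big)\dt,
\label{D1}\\
\big[(\PP,\psi)\big]_0^\tau&=\int_0^\tau\Big((\PP,\partial_t\psi)
+(\vv\otimes\PP-\nabla\QQ,\nabla\psi)-(\partial\cF(\QQ),\psi)+\pair{\RR^2}{\nabla\psi}\Big)\dt,
\label{D2}\\
\big[(\QQ,\xi)\big]_0^\tau&=\int_0^\tau\Big((\QQ,\partial_t\xi)
+(\vv\otimes\QQ,\nabla\xi)+(\PP,\xi)\Big)\dt, \label{D3}
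\end{align}
\begin{gather}
\Big[\intO{\Big(\frac{|\vv|^2+|\PP|^2+|\nabla\QQ|^2}{2}+\cG(\QQ)\Big)}\Big]_0^\tau+\cD(\tau)
=2\Lambda\int_0^\tau(\QQ,\PP)\dt, \label{D4}\\
\int_0^\tau\|\RR\|_{\cM}\dt\le c\int_0^\tau\cD\dt \label{D5}
\end{gather}
for all $\tau\in[0,T]$ and all smooth $\varphi,\psi,\xi$ on $[0,T]\times\tor$, with $\varphi$
solenoidal and $\psi,\xi$ ranging in $S$.
\end{Definition}

Note that $\QQ\in C([0,T];L^2)$ by Rellich's theorem.

\subsection{An equivalent formulation}

The operator $I-\Delta$ is a bijection on smooth functions. Writing $\xi=\eta-\Delta\eta$, we may
therefore merge (\ref{D1}--\ref{D3}) into
\begin{equation}\label{weak}
\big[\ip{U}{\Phi}\big]_0^\tau=\int_0^\tau\Big(\ip{U}{\partial_t\Phi}+\ip{\cN(U)}{\Phi}
-(f(\QQ),\psi)+\pair{\RR}{\nabla[\varphi,\psi]}\Big)\dt .
\end{equation}
If \eqref{weak} holds for time-independent trigonometric polynomials $\Phi\in X$, then it holds for
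every $\Phi\in C^1([0,T];X)$ that is bounded in $X^3$. Indeed, the Fourier coefficients of $U$ are
then absolutely continuous, the product rule gives \eqref{weak} for $\pi_n\Phi$, and we let
$n\to\infty$ by dominated convergence.

\begin{Lemma}\label{chain}
Let $U\in C_{\rm weak}([0,T];X)$ satisfy \eqref{D3}, and let $b\in C^1(S)$,
$|\partial b(\QQ)|\le c(1+|\QQ|)$. Then
\[
\Big[\intO{b(\QQ)}\Big]_0^\tau=\int_0^\tau(\partial b(\QQ),\PP)\dt
\quad\mbox{for all }\tau\in[0,T].
\]
\end{Lemma}

\begin{proof}
By \eqref{D3}, $\partial_t\QQ=\PP-\vv\cdot\nabla\QQ$ is integrable, so
$\QQ\in W^{1,1}((0,T)\times\tor)$. If $b$ has compact support, the chain rule for Sobolev functions
gives $\partial_tb(\QQ)+\vv\cdot\nabla b(\QQ)=\partial b(\QQ):\PP$. We integrate this over
$(0,\tau)\times\tor$. The transport term drops out because $\vv(t)\in L^2_\sigma$ and
$b(\QQ(t))\in H^1$. In general, we apply this to $\chi_nb$, whose gradient is bounded by
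$c(1+|\QQ|)$ uniformly in $n$, and use dominated convergence.
\end{proof}

The choice $b(\QQ)=\frac12|\QQ|^2$ shows that, given \eqref{D3}, the balance \eqref{D4} is
equivalent to
\begin{equation}\label{E}
\Big[\frac12\|U\|^2+\intO{\cG(\QQ)}\Big]_0^\tau+\cD(\tau)=\kappa\int_0^\tau(\QQ,\PP)\dt .
\end{equation}

\subsection{Passage to the limit}\label{lim}

Let $\Phi\in X$ be a trigonometric polynomial. For large $n$, (\ref{Gal}) and (\ref{force}) give
\begin{equation}\label{test}
\ddt\ip{U_n}{\Phi}=\ip{\cN(U_n)}{\Phi}-(\partial\cG_n(\QQ_n)-\kappa\QQ_n,\psi)+O(1/n)
\quad\mbox{on }[0,T].
\end{equation}
The right-hand side is uniformly bounded by \eqref{B}, \eqref{Gn} and \eqref{bd}. By the
Arzel\`a--Ascoli theorem and a diagonal argument, there are a subsequence and
$U\in C_{\rm weak}([0,T];X)$ with $U(0)=U_0$ such that
\[
W_n(t):=U_n(t)-U(t)\to0\quad\mbox{weakly in $X$ for every } t\in[0,T].
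\]
For every $t$ we then have $\QQ_n\to\QQ$ in $L^2$. Hence
$\vv_n\cdot\nabla\QQ_n=\Div(\vv_n\otimes\QQ_n)\to\vv\cdot\nabla\QQ$ in distributions,
$(\QQ_n,\PP_n)\to(\QQ,\PP)$, and $\cG_n(\QQ_n)\to\cG(\QQ)$,
$\partial\cG_n(\QQ_n)\to\partial\cG(\QQ)$ in measure. The last sequence is bounded in $L^{6/5}$,
so it converges in $L^1$.

\emph{Define} the bounded measurable function $\cD$ by \eqref{E}. Integrating \eqref{En} over
$(0,\tau)$ and letting $n\to\infty$, we find for every $\tau$ that
\begin{equation}\label{Dlim}
\cD(\tau)=\lim_{n\to\infty}\Big(\frac{\|U_n\|^2-\|U\|^2}{2}
+\intO{\big(\cG_n(\QQ_n)-\cG(\QQ)\big)}\Big)(\tau)
\ge\frac12\limsup_{n\to\infty}\|W_n(\tau)\|^2 .
\end{equation}
The inequality follows from Fatou's lemma and from $\|U_n\|^2-\|U\|^2=\|W_n\|^2+2\ip{U}{W_n}$.

Along a further subsequence, $\MM(W_n)$ has a weak-$*$ limit $\RR$ in
$L^\infty_{\rm weak*}(0,T;\cM)=(L^1(0,T;C(\tor)))^*$. By \eqref{B}, \eqref{bd}, \eqref{Dlim} and
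Fatou's lemma,
\[
\Big|\int_0^T\pair{\RR}{\zeta}\dt\Big|\le c\int_0^T\cD\,\|\zeta\|_{C(\tor)}\dt
\quad\mbox{for all }\zeta\in L^1(0,T;C(\tor)).
\]
Thus $\|\RR(t)\|_{\cM}\le c\cD(t)$ for a.a.\ $t$, and \eqref{D5} holds. Finally,
$\MM(U_n)-\MM(U)-\MM(W_n)$ is bilinear in $U$ and $W_n$, so it tends weakly to zero. Hence
$\MM(U_n)\to\MM(U)+\RR$ weakly-$*$, and the time integral of \eqref{test} converges to \eqref{weak}.
This proves:

\begin{shaded}
\begin{Theorem}\label{TD}
Let $\cF\in C^2(S)$ satisfy {\rm (H1), (H2)}. For every $U_0\in X$ and every $T>0$, system
{\rm (\ref{i1}--\ref{i4})} has a dissipative solution on $[0,T]$ with $U(0)=U_0$.
\end{Theorem}
\end{shaded}

\section{Relative energy and weak--strong uniqueness}\label{W}

By a \emph{strong solution} we mean a function $\tU=[\tv,\tP,\tQ]\in C_{\rm weak}([0,T];X)$ that is
bounded in $X^3$ and satisfies \eqref{weak} with $\RR=0$. This includes the solutions of class
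$C([0,T];X^s)$, $s\ge3$, considered in \cite{FRSZ}. By compact embedding, $\tU\in C([0,T];X^r)$ for
all $r<3$. The right-hand side of \eqref{eq} is therefore continuous with values in $X$, and also as
a function of $(t,x)$. Thus $\tU\in C^1([0,T];X)$, and $\tU$ solves \eqref{eq} classically.

\subsection{Relative energy}

Let $U$ be a dissipative solution and $\tU$ a strong one. Fix an integer $n\ge1+\sup|\tQ|$ and put
\[
\cK(\QQ)=\cG_n(\QQ)-\frac\kappa2|\QQ|^2,\qquad \cH=\cG-\cG_n .
\]
Then $f=\partial\cK+\partial\cH$, the gradient $\partial\cK$ is globally Lipschitz, $\cH\ge0$, and
$\cH(\QQ)=0$ for $|\QQ|\le n$. If $|\QQ|\ge n$, then $|\QQ-\tQ|\ge1$ and $|\QQ|\le n|\QQ-\tQ|$.
So (H2) and \eqref{Gn} give, for all values of $\QQ$,
\begin{equation}\label{H}
|\partial\cH(\QQ)|\le c|\QQ-\tQ|^5 .
\end{equation}
Our relative energy is
\[
\cE=\frac12\|U-\tU\|^2+\intO{\cH(\QQ)} .
\]

\subsection{Relative energy identity}

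Subtract from \eqref{E} the identity of Lemma \ref{chain} with $b=\cG_n$. The result is
\begin{equation}\label{R1}
\Big[\frac12\|U\|^2+\intO{\cH(\QQ)}\Big]_0^\tau+\cD(\tau)=-\int_0^\tau(\partial\cK(\QQ),\PP)\dt .
\end{equation}
For the strong solution, $f(\tQ)=\partial\cK(\tQ)$, so \eqref{eq} and \eqref{N0} give
\begin{equation}\label{R2}
\Big[\frac12\|\tU\|^2\Big]_0^\tau=-\int_0^\tau(\partial\cK(\tQ),\tP)\dt .
\end{equation}
Next take $\Phi=\tU$ in \eqref{weak}, express $\partial_t\tU$ by \eqref{eq}, and use \eqref{N1}:
\begin{equation}\label{R3}
\big[\ip{U}{\tU}\big]_0^\tau=\int_0^\tau\Big(B(U-\tU;\tU)-(\partial\cK(\tQ),\PP)-(f(\QQ),\tP)
+\pair{\RR}{\nabla[\tv,\tP]}\Big)\dt .
\end{equation}
Adding \eqref{R1} to \eqref{R2} and subtracting \eqref{R3}, we arrive at
\begin{equation}\label{R4}
\begin{split}
\big[\cE\big]_0^\tau+\cD(\tau)=-\int_0^\tau\Big(&B(U-\tU;\tU)
+(\partial\cK(\QQ)-\partial\cK(\tQ),\PP-\tP)\\
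&-(\partial\cH(\QQ),\tP)+\pair{\RR}{\nabla[\tv,\tP]}\Big)\dt .
\end{split}
\end{equation}

\subsection{Weak--strong uniqueness}

The first two terms under the integral in \eqref{R4} are bounded in modulus by $c\|U-\tU\|^2$, by
\eqref{B} and the Lipschitz continuity of $\partial\cK$. So is the third: by \eqref{H}, and since
$U-\tU$ is bounded in $X$,
\[
|(\partial\cH(\QQ),\tP)|\le c\|\QQ-\tQ\|_{L^5}^5\le c\|U-\tU\|^5\le c\|U-\tU\|^2 .
\]
The last term is controlled by \eqref{D5}. Therefore
\[
\cE(\tau)+\cD(\tau)\le\cE(0)+c\int_0^\tau(\cE+\cD)\dt .
\]
If $U(0)=\tU(0)$, then $\cE(0)=0$, and Gronwall's lemma forces $\cE=\cD=0$. We have obtained:

\begin{shaded}
\begin{Theorem}\label{TW}
Let $\cF\in C^2(S)$ satisfy {\rm (H1), (H2)}. Let $U$ be a dissipative solution and $\tU$ a strong
solution on $[0,T]$, with $U(0)=\tU(0)$. Then $U=\tU$ on $[0,T]$, and $\cD$, $\RR$ vanish.
\end{Theorem}
\end{shaded}

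\begin{Remark}
The relative energy of \cite{FRSZ} leads to the remainder
$\partial\cG(\QQ)-\partial\cG(\tQ)-\partial^2\cG(\tQ)(\QQ-\tQ)$, which need not be $O(|\QQ-\tQ|^2)$
when $\cF$ is only $C^2$. No such term occurs in \eqref{R4}.
\end{Remark}

Regular dissipative solutions can be treated without a local existence theorem, by testing the
equation with the solution itself; compare Abbatiello and Feireisl \cite{AF}.

\begin{Proposition}\label{PW}
Every strong solution is a dissipative solution. Conversely, a dissipative solution that is bounded
in $X^3$ is a strong solution, and its defects $\cD$, $\RR$ vanish.
\end{Proposition}

\begin{proof}
For a strong solution, \eqref{R2} is \eqref{R1} with $\cD=0$, which is equivalent to \eqref{D4} by
Lemma \ref{chain}.

Conversely, let $U$ be dissipative and bounded in $X^3$. Define $\cK,\cH$ with $n\ge1+\sup|\QQ|$.
Since the Fourier coefficients of $U$ are absolutely continuous, \eqref{weak} gives
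\[
\Big[\frac12\|\pi_jU\|^2\Big]_0^\tau=\int_0^\tau\Big(\ip{\cN(U)}{\pi_jU}
-(\partial\cK(\QQ),\pi_j\PP)+\pair{\RR}{\nabla\pi_j[\vv,\PP]}\Big)\dt .
\]
Let $j\to\infty$ by dominated convergence, use \eqref{N0}, and compare with \eqref{R1}, where now
$\cH(\QQ)=0$. We get
\[
\cD(\tau)=-\int_0^\tau\pair{\RR}{\nabla[\vv,\PP]}\dt\le c\int_0^\tau\cD\dt .
\]
Hence $\cD=0$, and $\RR=0$ by \eqref{D5}.
\end{proof}

\section{Local-in-time smooth solutions}\label{L}

For regular data, the same approximation produces a strong solution.

\begin{shaded}
\begin{Theorem}\label{TL}
Let $s\ge3$ be an integer, let $\cF\in C^{s+1}(S)$ satisfy {\rm (H1), (H2)}, and let $U_0\in X^s$.
There is $T_0>0$, depending only on $s$, $\cF$ and $\|U_0\|_s$, such that
{\rm (\ref{i1}--\ref{i4})} has a unique strong solution $U\in C([0,T_0];X^s)$ with $U(0)=U_0$.
\end{Theorem}
\end{shaded}

\subsection{Higher order estimates}

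Let $U\in X$ be smooth, $u=[\vv,\PP,\nabla\QQ]$, and $1\le|\alpha|\le s$. By Leibniz' rule,
\[
\partial^\alpha\cN(U)=\cN'(U)\partial^\alpha U+r_\alpha,
\]
where $r_\alpha$ collects the quadratic terms in which both factors receive part of
$\partial^\alpha$. Up to the projection $\cL$, the components of $r_\alpha$ and the gradient of its
third component are sums of products $\partial^\beta u\,\partial^\gamma u$ with
$1\le|\beta|\le|\gamma|$ and $|\beta|+|\gamma|\le s+1$. If $|\gamma|=s$, then $|\beta|=1$, and we
estimate the factors in $L^\infty$ and $L^2$. Otherwise we estimate both in $L^4\supset H^1$. Thus
$\|r_\alpha\|\le c\|U\|_s^2$. Using \eqref{N0} for $\alpha=0$, and \eqref{N2}, \eqref{B} for
$\alpha\ne0$, we conclude that
\begin{equation}\label{Hs}
\sum_{|\alpha|\le s}|\ip{\partial^\alpha\cN(U)}{\partial^\alpha U}|\le c\|U\|_s^3 .
\end{equation}

\subsection{Proof of Theorem \ref{TL}}

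Let $\rho=\|U_0\|_s^2+1$. As long as $\|U_n\|_s^2\le\rho$, the tensor $\QQ_n$ is bounded in
$H^{s+1}\subset C^{s-1}$ in terms of $\rho$, so $g_n=\pi_n\partial\cG(\QQ_n)$ for $n\ge n(\rho)$.
When $\partial\cG(\QQ_n)$ is differentiated at most $s$ times by the chain rule, all factors in each
term are bounded, except possibly one derivative of $\QQ_n$ of order $s$, which is bounded in $L^2$.
Hence $g_n$, and with it $g_n:\nabla\QQ_n$, is bounded in the algebra $H^s$. Now \eqref{Gal} and
\eqref{Hs} give $\ddt\|U_n\|_s^2\le C=C(\rho)$. With $T_0=1/C$ it follows that
\begin{equation}\label{loc}
\|U_n(t)\|_s^2\le\|U_0\|_s^2+Ct\quad\mbox{for } t\in[0,T_0].
\end{equation}
The dissipative solution $U$ of Section \ref{lim} inherits \eqref{loc}. It is strong on $[0,T_0]$
by Proposition \ref{PW}, and unique by Theorem \ref{TW}.

Continuity in $X^s$ follows by the usual argument, cf.\ Majda \cite[Chapter 2]{Ma}. The function $U$
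is weakly continuous in $X^s$, and $\limsup_{t\to0+}\|U(t)\|_s\le\|U_0\|_s$ by \eqref{loc}. So $U$
is strongly right-continuous at $0$. Restarting the construction from $U(t_0)$ and using
uniqueness, we get right-continuity at every $t_0<T_0$. Finally,
$t\mapsto[-\vv,-\PP,\QQ](t_0-t)$ is again a strong solution, which gives left-continuity at every
$t_0\in(0,T_0]$. \qed

\end{document}
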